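# On the Tidal Gap for Causal Relativistic Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static tidal deformabilities $\Lambda_\ell$ of a Schwarzschild black hole vanish. On numerical grounds, Russo and Urbano proposed that causality keeps the deformability of a stable fluid star a definite distance from zero, and that the extremal matter has a linear equation of state. We prove this for every multipole $\ell\ge2$ and every bound $s\le 1$ on the squared speed of sound. Among all radially stable static stars with $dp/d\rho\le s$, phase transitions included, $\Lambda_\ell$ is smallest exactly for the heaviest stable star with $\rho=\rho_0+p/s$. At fixed compactness, the same equation of state gives the largest $\Lambda_\ell$. We also prove that a gap remains when causality and stability are both dropped: every star with non-increasing density has $\Lambda_2>72/\big(5(308-81\log3)\big)$, and this constant is sharp.

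## 1. Introduction

Place a self-gravitating Newtonian fluid ball of radius $R$ in a weak external potential proportional to $r^\ell Y_\ell$, where $Y_\ell$ is a spherical harmonic of degree $\ell\ge2$. The ball changes shape, and outside it the perturbation of the potential becomes a multiple of
$$\big(r^\ell+2k_\ell R^{2\ell+1}r^{-\ell-1}\big)Y_\ell .$$
The constant $k_\ell$ is the *Love number*. Clairaut's classical theory gives $0<k_\ell\le \frac{3}{4(\ell-1)}$ when the density does not increase outwards. However, a Newtonian ball of given mass can be arbitrarily small, so the response $k_\ell R^{2\ell+1}$ has no positive lower bound in terms of the mass.

We now pass to general relativity, in geometric units. A static spherical fluid has the metric
$$-e^{2\nu}dt^2+a^{-2}dr^2+r^2d\Omega^2,\qquad a=\sqrt{1-2m/r},$$
where
$$m(r)=4\pi\int_0^r\rho\,\tilde r^2d\tilde r,\qquad \nu_r=\frac{m+4\pi r^3p}{r(r-2m)},\qquad p_r=-(\rho+p)\nu_r. \tag{1.1}$$
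By a *star* we mean a solution of (1.1) with $2m<r$ such that:

- $\rho$ is bounded, non-increasing and right-continuous;
- $p$ is continuous and positive on $[0,R)$;
- $\rho=p=0$ on $[R,\infty)$.

Its mass is $M=m(R)$ and its compactness is $C=M/R$. Given $0<s\le1$, we express the bound $dp/d\rho\le s$ on the speed of sound as
$$\rho-p/s\quad\text{is non-increasing on }[0,\infty). \tag{1.2}$$
Causality is the case $s=1$. Jumps of the density, that is, first order phase transitions, are allowed.

A static tidal perturbation of degree $\ell\ge2$ is described by the solution $H$, regular at the center, of
$$ae^{-\nu}\big(r^2ae^{\nu}H_r\big)_r=\Big[\ell(\ell+1)+4r^2a^2\nu_r^2-4\pi r^2\Big(5\rho+9p-\frac{\rho_r}{\nu_r}\Big)\Big]H; \tag{1.3}$$
see [11, 7, 2]. We read (1.3) in the sense of distributions, which includes the usual junction conditions at density jumps [7, 15].

For $r>R$ this is an associated Legendre equation of order two in $x=r/M-1$. Let $P_\ell$ and $Q_\ell$ be the multiples of $P_\ell^2$ and $Q^2_\ell$ with $P_\ell\sim x^\ell$ and $Q_\ell\sim x^{-\ell-1}$ at infinity. The *dimensionless tidal deformability* $\Lambda_\ell$ is defined by
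$$H=\mathrm{const}\cdot\big(P_\ell(x)+(2\ell-1)!!\,\Lambda_\ell\,Q_\ell(x)\big),\qquad r>R. \tag{1.4}$$
In particular $\Lambda_2=\frac23k_2C^{-5}$. This is the parameter through which tides first affect the gravitational waves of a binary. For a Schwarzschild black hole every $\Lambda_\ell$ is zero [2, 7]. We ask how close to zero a star can come.

To formulate radial stability, define a positive measure on $(0,R]$ and a weight by
$$d\varpi=-\frac{4\pi r^2}{\nu_r}\,d\rho,\qquad W=\frac{e^{\nu}(1+8\pi r^2p)}{r^2a^5}.$$
A radial perturbation with $\delta p=(\rho+p)y$ changes $m$ by $m_y(r)=\int_{(0,r]}y\,d\varpi$. We call the star *stable* if
$$\mathcal Q[y]:=\int_{(0,R]}\frac{e^\nu}{a}\,y^2\,d\varpi-\int_0^RW m_y^2\,dr\ \ge\ 0 \tag{1.5}$$
for all continuous $y$ with $m_y(R)=0$. This is Chandrasekhar's criterion [6] for a barotropic fluid, with the displacement $\xi$ replaced by $m_y=-4\pi r^2(\rho+p)\xi$. Marginal stability is allowed.

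The candidates for extremal stars have the affine equation of state $\rho=\rho_0+p/s$. Rescaling lengths changes none of $C$, $\Lambda_\ell$, (1.2) or stability, so we take $\rho_0=1/4\pi$. For each $j>0$ there is one such star with $\nu(R)-\nu(0)=j$. We call it the *affine star* $E_j$.

The expectation that the stiffest matter is extremal goes back to Rhoades and Ruffini [17] for the mass, and to Koranda, Stergioulas and Friedman [12] for the compactness. Van Oeveren and Friedman [20] and Zhao and Lattimer [21] used such equations of state to compute limits on $\Lambda_2$ at given mass. Russo and Urbano [18] computed the affine stars and compared them with model equations of state. They proposed that causality confines stars to a region of the $(C,\Lambda_2)$ plane separated from black holes by a *tidal gap*.

Lower bounds fitted to samples of equations of state are given in [19]. Causal limits are also the subject of the recent preprint [22], whose full text we have not seen. The bounds of [1, 13] are of a different kind: they start from assumed analyticity or passivity properties of the frequency-dependent response. We know of no earlier proof of the gap over the whole class (1.2). Our first theorem gives one, with the optimal constant.

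**Theorem 1.1.** *Let $0<s\le1$. There is $j_*\in(0,\infty)$ such that $E_j$ is stable if and only if $j\le j_*$. On $(0,j_*]$ the mass and the compactness of $E_j$ are strictly increasing, and each $\Lambda_\ell$ is strictly decreasing.*

*Let $C_*$ and $\Lambda^*_\ell$ be the compactness and deformabilities of $E_{j_*}$. For $0<C\le C_*$, let $\Lambda_\ell^{\rm aff}(C)$ be the deformability of the stable affine star of compactness $C$. Then every stable star satisfying (1.2) has $C\le C_*$ and*
$$\Lambda_\ell^*\ \le\ \Lambda_\ell\ \le\ \Lambda_\ell^{\rm aff}(C)\qquad\text{for all }\ell\ge2. \tag{1.6}$$
*Equality on the left for some $\ell$ holds only for $E_{j_*}$, and equality on the right only for affine stars, in both cases up to scaling.*

The second theorem needs neither (1.2) nor stability. It is a tidal counterpart of Buchdahl's inequality $C<4/9$ [4], and it shows in particular that $\Lambda^*_\ell>0$. Let $\Lambda_\ell^{\rm hom}(C)$ be the deformability of the star of constant density and compactness $C$, and set
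$$\Lambda_\ell^{B}:=-\frac1{(2\ell-1)!!}\;\frac{9P_\ell'-(12\ell-16)P_\ell}{9Q_\ell'-(12\ell-16)Q_\ell}\bigg|_{x=5/4}.$$

**Theorem 1.2.** *Every star satisfies $0<\Lambda_\ell^B<\Lambda_\ell\le\Lambda_\ell^{\rm hom}(C)$ for all $\ell\geq2$. Moreover, $\Lambda_\ell^{\rm hom}(C)\to\Lambda^B_\ell$ as $C\to4/9$. In particular the bound*
$$\Lambda_2>\frac{72}{5(308-81\log 3)}=0.0657\ldots$$
*is sharp.*

**Remark 1.3.** The limit $C\to4/9$ of homogeneous stars was studied in [7, 5]. What Theorem 1.2 adds is that this limit bounds all stars. The constants in Theorem 1.1 belong to a single solution of an explicit system of ordinary differential equations. For $s=1$, numerical integration gives $C_*\approx0.354$ [12, 18]. Our proofs use no numerical computation.

**Remark 1.4.** The pairs $(C,\Lambda_\ell)$ of stable stars satisfying (1.2) are dense in the region described by Theorem 1.1; see Proposition 4.2. Thus the lower bound cannot be improved by prescribing the compactness.

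**Remark 1.5.** In (1.5) the perturbed fluid obeys the equilibrium equation of state. This is the notion of stability used in the turning point principle [8, 9], and at a density jump it corresponds to rapid phase conversion [14]. Stars that are stabilized only by a frozen composition are covered by Theorem 1.2, but not by Theorem 1.1.

### 1.1. Discussion of the Proof

Softening the matter has competing effects. At fixed mass and radius it concentrates the star, which *lowers* $\Lambda_\ell$. It also makes the star unstable sooner. The lower bound in (1.6) says that the second effect wins. Stars of equal compactness are therefore the wrong ones to compare, and we need a matching under which both effects point the same way.

**1.1.1. One equation for tides and stability.** We use the variables $\gamma=ra\nu_r$ and $\beta=a+\gamma$. The level curves of $\beta$ are the parabolas in Bondi's analysis of massive spheres [3]. Following Clairaut, we take the displacement of the level surfaces as the unknown. Then (1.3) reduces to
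$$ra\,\Phi_r=\beta\Phi-\frac{\Phi^2}{\gamma^2}+(\ell-1)(\ell+2)\gamma^2 .$$
As in Hartle's first order system [10], the speed of sound does not appear. The same equation with $\ell=0$ decides radial stability. A larger $\Phi$ means a smaller deformability when $\ell\ge2$, and a more stable star when $\ell=0$.

**1.1.2. The matching.** We replace the radius by the variable
$$T(r)=\int_0^r(1+\beta)\gamma^2\,\frac{dr}{ra}.$$
The weight is chosen so that both Riccati equations, suitably normalized, become monotone in $\beta$ and $\gamma$. To each radius of the given star we attach two points of the affine family. One has the same $(\beta,\gamma)$, and the other has the same $(T,\beta)$.

The first point gives the upper bound in (1.6). The second is at once less deformable and more stable than the given star. Hence it cannot leave the stable part of the affine family, and this gives the lower bound. The required monotonicity of the affine family comes from two exact identities, (3.4) and (3.5).

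### 1.2. Organization of the Paper

Section 2 derives the equations and the stability criterion. Section 3 establishes the monotonicity properties of affine stars. The comparison argument and the proofs of both theorems are in Section 4. Appendix A contains a computation showing that affine stars lose stability only once.

## 2. The Equations in Scale-Invariant Variables

### 2.1. The Equations of Equilibrium

Throughout, $\sigma=1/s\ge1$ and $n=1+\sigma\ge2$. A dot denotes $ra\,\frac{d}{dr}$. Set
$$\gamma=ra\nu_r,\quad \beta=a+\gamma,\quad v=4\pi r^2p,\quad h=4\pi r^2(\rho+p),\quad D=\frac{3m}r-4\pi r^2\rho .$$
Since $\rho$ is non-increasing, $D\ge0$. From (1.1),
$$a\gamma=\frac mr+v,\qquad \beta^2-1-\gamma^2=2v,\qquad \dot v=2av-\gamma h, \tag{2.1}$$
$$\dot a=a\gamma-h,\qquad \dot\beta=\beta^2-1-2\gamma^2,\qquad \dot\gamma=2v+h-\beta\gamma=\gamma(2a-\gamma)-D. \tag{2.2}$$
As $r\to0$ we have $a,\beta\to1$, $\gamma\asymp r^2$ and $D=o(r^2)$. Outside the star,
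$$\beta=\frac{x}{\sqrt{x^2-1}},\qquad \gamma=\frac1{\sqrt{x^2-1}}. \tag{2.3}$$
In particular $\beta(R)$ is a strictly increasing function of $C$.

We will repeatedly start a differential inequality at the singular point $r=0$.

**Lemma 2.1.** *Let $u$ be right-continuous and locally of bounded variation on $(0,r_1]$. Suppose $\dot u\ge Lu+F$, where $L$ and $F$ are locally bounded and $F\ge0$. Suppose also that, as $r\to0$, $L\to L_0$ and $u=O(r^b)$ for some $b>L_0$. Then $u\ge0$, and $u(r)>0$ unless $F=0$ almost everywhere on $(0,r)$.*

*Proof.* The integrating factor $I=\exp\int_r^{r_1}L\,dr/(ra)$ equals $r^{-L_0+o(1)}$. Thus $Iu\to0$ at the center, and $(Iu)^{\boldsymbol\cdot}\ge IF$. ∎

**Lemma 2.2.** *A star satisfying (1.2) has $\gamma<4/3$ and $\beta<7/3$ everywhere.*

*Proof.* In the sense of measures,
$$\dot D=-aD-4\pi r^2\dot\rho\ge-aD+\gamma h,\qquad (\gamma h)^{\boldsymbol\cdot}\le4a\gamma h.$$
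Hence $r(D-\gamma h/5)$ is non-decreasing, and $D\ge\gamma h/5$.

Since $p\le\rho$, we have $2h\ge h+2v=3a\gamma-D$. It follows that $D\ge 3a\gamma^2/(10+\gamma)$, and so
$$\dot\gamma\le\gamma\Big[a\Big(2-\frac{3\gamma}{10+\gamma}\Big)-\gamma\Big].$$
Also $v\le4\pi r^2\rho\le3m/r$, so $a\gamma\le2(1-a^2)$. At $\gamma=4/3$ this forces $a<3/4$, and the bracket is less than $\frac{21}{17}-\frac43<0$. Thus $\gamma$ never reaches $4/3$. Finally $\beta\le1+\gamma$. ∎

### 2.2. The Equation for Tidal Perturbations

For $\ell=0$ or $\ell\ge2$, let $\mu=(\ell-1)(\ell+2)$ and consider the system
$$\dot f=\frac{\Pi}{\gamma^2}-\beta f,\qquad \dot\Pi=\mu\gamma^2f. \tag{2.4}$$
The ratios $\Phi=\Pi/f$ and $\psi=\Phi/\gamma^2$ satisfy
$$\dot\Phi=\beta\Phi-\frac{\Phi^2}{\gamma^2}+\mu\gamma^2, \tag{2.5}$$
$$\dot\psi=-\psi^2+\Big(3(\gamma-a)+\frac{2D}\gamma\Big)\psi+\mu. \tag{2.6}$$
At the center the right side of (2.6) tends to $-(\psi-\ell+1)(\psi+\ell+2)$. For small $r$, the interval $|\psi-\ell+1|\le\frac14$ is therefore forward invariant, and the flow contracts it uniformly. So there is exactly one solution with $\psi\to\ell-1$ as $r\to0$. We always work with this *regular solution*, and take $f>0$ near the center.

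**Proposition 2.3.** *Let $\ell\ge2$. Then $H=\gamma f$ is the regular solution of (1.3), and*
$$\psi>\beta-\tfrac12\qquad\text{for all }r>0. \tag{2.7}$$
*The number $\Lambda_\ell$ in (1.4) is well defined. For $r\ge R$, the value of $\Phi$ depends only on $\beta$ and $\Lambda_\ell$, and is strictly decreasing in $\Lambda_\ell$.*

*Proof.* Let $J=\dot\gamma/\gamma-\beta=(2v+h)/\gamma-2\beta$. Then $\dot H=JH+\Pi/\gamma$, and therefore
$$\ddot H+\beta\dot H=\big(\mu+\dot J+J\dot\gamma/\gamma\big)H.$$
We have $(2v+h)^{\boldsymbol\cdot}=2a(2v+h)-3\gamma h+4\pi r^2\dot\rho$. Together with (2.2) this gives
$$\dot J+J\dot\gamma/\gamma=2+4\gamma^2-4v-5h+4\pi r^2\dot\rho/\gamma .$$
The resulting equation is (1.3). At the center $\dot H/H\to\ell$, so $H$ is the regular solution.

Inequality (2.7) holds near the center. When $\psi=\beta-\frac12$, equations (2.2) and (2.6) and the bound $\mu\ge4$ give
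$$\dot\psi-\dot\beta\ \ge\ 3\gamma^2-4a\gamma-5a^2+\tfrac12(5a-\gamma)+\tfrac{19}4 .$$
The right side is concave in $a\in[0,1]$. At the endpoints it equals $3\gamma^2-\frac12\gamma+\frac{19}4$ and $3\gamma^2-\frac92\gamma+\frac94$, both of which are positive. This proves (2.7).

By (2.4), $f$ and $\Pi$ remain positive, and $re^\nu f$ increases. Outside the star $re^\nu f$ is a positive multiple of $F=(x^2-1)H$. Since $(x^2-1)Q_\ell\to0$, the coefficient of $P_\ell$ in $H$ is positive. Finally,
$$\Phi=\frac{F_x}{\sqrt{x^2-1}\,F}\qquad(r\ge R), \tag{2.8}$$
and the last assertion follows from $P_\ell Q_\ell'-P_\ell'Q_\ell<0$. ∎

Vacuum solutions of (2.5) will serve as barriers. Regard such a solution as a function $\Phi_0(\beta)$, and put $\psi_0=\Phi_0/(\beta^2-1)$. Setting $\gamma^2=\beta^2-1$ in (2.2) and (2.5) gives $\Phi_0'=\psi_0^2-\beta\psi_0-\mu$. Along an arbitrary star we then have
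$$\beta\Phi_0-\frac{\Phi_0^2}{\gamma^2}+\mu\gamma^2-\Phi_0'\dot\beta=-2v\Big(\mu+2\Phi_0'+\frac{\beta^2-1}{\gamma^2}\psi_0^2\Big). \tag{2.9}$$

### 2.3. The Equation for Radial Perturbations

In this subsection the star satisfies (1.2). The static radial perturbation is the continuous solution of
$$\big(e^\nu y/a\big)_r=-Wm_y,\qquad y(0)=1. \tag{2.10}$$
By Fubini's theorem this is a Volterra equation with bounded kernel against the finite measure $-d\rho$, and the kernel vanishes on the diagonal. So $y$ exists and is unique. Equation (2.10) is the linearization of (1.1) at a fixed equation of state. The corresponding variations of $-a$ and $\beta$ are
$$\alpha=\frac{m_y}{ra},\qquad B=\frac{hy+\gamma\alpha}{a}. \tag{2.11}$$
Inside the star, $B$ has the sign of the Lagrangian pressure perturbation.

The terms containing $d\rho$ cancel when $B$ is differentiated. Thus $B$ is locally Lipschitz, and
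$$\dot B=2(a-\gamma)B-aA\alpha,\qquad \dot y=-B-\frac{\beta\alpha}a, \tag{2.12}$$
where
$$A:=\frac{4a\gamma-\dot\beta}{a^2}=\frac{1-a^2+2a\gamma+\gamma^2}{a^2}>0.$$

Now define
$$f=(1-a\gamma+\gamma^2)\frac y\gamma-B,\qquad \Pi=(1-a^2+\gamma^2)y-\beta B,$$
so that $\beta f-\Pi=ay/\gamma$. Substituting $\gamma\alpha=aB-hy$ into (2.12) and using (2.2), we find
$$\dot\Pi=-2\gamma^2f,\qquad (ay/\gamma)^{\boldsymbol\cdot}=\beta\Pi/\gamma^2-f.$$
These two equations imply (2.4) with $\ell=0$. At the center $f\sim1/\gamma$ and $\Pi\sim-\gamma$, so this is the regular solution. Solving for $B$ gives
$$aB=\gamma(1-a^2+\gamma^2)f-(1-a\gamma+\gamma^2)\Pi. \tag{2.13}$$

Since $f$ may vanish, we use the Prüfer angle $\theta$. It is defined by $(f,\Pi)=|(f,\Pi)|(\cos\theta,-\sin\theta)$, with $\theta\sim\gamma^2$ at the center, and it satisfies
$$\dot\theta=\gamma^{-2}\sin^2\theta+\beta\sin\theta\cos\theta+2\gamma^2\cos^2\theta. \tag{2.14}$$
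The right side is positive, because $\beta<7/3<2\sqrt2$. By (2.13), the first zero of $B$ is the first point at which $\theta$ reaches
$$\theta_c=\pi-\arctan\Phi_c,\qquad \Phi_c=\frac{\gamma(2\beta\gamma-\beta^2+1)}{1-\beta\gamma+2\gamma^2}>0 .$$
Let $\Phi_m(\beta)$ and $\theta_m(\beta)$ be the values of $\Phi_c$ and $\theta_c$ at $\gamma^2=\beta^2-1$. With $x=\beta/\sqrt{\beta^2-1}$,
$$\Phi_m=\beta\,\frac{2x-1}{x(x^2-x+1)} . \tag{2.15}$$
This is the vacuum solution (2.8) of (2.5) with $\mu=-2$ and $F=x^2-x+1$.

**Proposition 2.4.** *For a star satisfying (1.2) the following hold.*

1. *$\theta_m\le\theta_c$.*
2. *If $\theta\ge\theta_m$ at $r_1$, then $\theta\ge\theta_m$ for all $r>r_1$. The inequality is strict if $r_1<R$.*
3. *If the star is stable, then $B>0$ and $\theta<\theta_m$ on $(0,R)$.*
4. *If $\rho$ is piecewise smooth, $\rho(R-)>0$, and $B>0$ on $(0,R)$, then the star is stable.*

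*Proof.* (1) We have $x(x^2-x+1)-(2x-1)=(x-1)^2(x+1)$, so $\Phi_m\le\beta$. Therefore
$$\gamma(2\beta\gamma-\beta^2+1)-\Phi_m(1-\beta\gamma+2\gamma^2)$$
is convex in $\gamma$. It is negative at $\gamma=0$ and vanishes at $\gamma=\sqrt{\beta^2-1}$. Hence $\Phi_c\le\Phi_m$.

(2) For $\Phi_0=\Phi_m$, the parenthesis in (2.9) is at least $3\psi_0^2-2\beta\psi_0+2$. This is positive because $\beta^2<6$. Thus $(\theta-\theta_m)^{\boldsymbol\cdot}=L(\theta-\theta_m)+F$, where $L$ is locally bounded and $F$ is a positive multiple of $v$.

(3) Suppose $B(r_2)=0$ with $r_2<R$. Then $m_y(r_2)\ne0$, since otherwise $f=\Pi=0$ at $r_2$. Define $c\neq0$ by $m_y=c(\rho+p)e^\nu$ at $r_2$. Let
$$\tilde y=y\ \text{ on }[0,r_2],\qquad \tilde y=-\frac{c\,e^\nu\nu_r}{4\pi r^2}\ \text{ on }[r_2,R].$$
The function $\tilde y$ is continuous because $B(r_2)=0$. On $[r_2,R]$ we have $m_{\tilde y}=c(\rho+p)e^\nu$, so $m_{\tilde y}(R)=0$. Integrating by parts and using (2.2) and (2.10),
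$$\mathcal Q[\tilde y]=-\int_0^Rm_{\tilde y}\Big[\big(e^\nu\tilde y/a\big)_r+Wm_{\tilde y}\Big]dr=-\int_{r_2}^R\frac{e^\nu A}{ar^2h}\,m_{\tilde y}^2\,dr<0.$$
So a stable star has $B>0$ on $(0,R)$.

If $\theta\ge\theta_m$ at some $r_1<R$, then (2) gives $\theta>\theta_m=\theta_c$ at $R$. Then $B$ has a zero in $(0,R)$, which we have just excluded.

(4) The function $m_y$ is positive near the center. At a first point of $(0,R)$ where it or its left limit is non-positive, (2.11) gives $y>0$. Then $m_y$ is increasing near that point, a contradiction. The same argument gives $m_y(R-)>0$, because $y(R)$ and $m_y(R-)$ cannot both vanish.

Let $z$ be continuous with $m_z(R)=0$. Denoting left limits by a superscript minus, we have Picone's identity on $(0,R)$:
$$z^2d\varpi-y\,d\Big(\frac{m_z^2}{m_y}\Big)=\frac{(zm_y^--ym_z^-)^2}{m_y^-m_y}\,d\varpi\ge0 .$$
Multiply by $e^\nu/a$, integrate by parts, and add the contribution of the atom $\omega=\varpi(\{R\})>0$. Since $\omega z(R)=-m_z(R-)$, we obtain
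$$\mathcal Q[z]\ \ge\ \frac{e^\nu}{a}\,(m_z^-)^2\,\frac{m_y^-+\omega y}{\omega\, m_y^-}\bigg|_{r=R}.$$
By (2.11), $m_y^-+\omega y=Ra^2B/\gamma\ge0$ at $R$. ∎

### 2.4. The Equations in the Variable T

Define $T$ by $\dot T=(1+\beta)\gamma^2$ and $T(0)=0$. From now on $\theta$ refers to $\ell=0$, while $\Phi$, $\psi$ and
$$\Psi:=(1+\beta)\Phi$$
refer to a fixed $\ell\ge2$. Equations (2.2), (2.5) and (2.14) become
$$\begin{aligned}
\frac{d\beta}{dT}&=\mathfrak b(\beta,\gamma):=\frac{\beta-1}{\gamma^2}-\frac2{1+\beta},\\
\frac{d\Psi}{dT}&=\mathfrak f(\beta,\gamma,\Psi):=(2\beta-1)\psi-\psi^2+\mu-\frac{2\Psi}{(1+\beta)^2},\qquad \psi=\frac{\Psi}{(1+\beta)\gamma^2},\\
\frac{d\theta}{dT}&=\mathfrak g(\beta,\gamma,\theta):=\frac{S^2+\beta S\cos\theta+2\cos^2\theta}{1+\beta},\qquad S=\frac{\sin\theta}{\gamma^2}.
\end{aligned} \tag{2.16}$$
Along any star, as $r\to0$,
$$\dot T\,\mathfrak f_\Psi\to3-2\ell<0,\qquad \dot T\,\mathfrak g_\theta\to3. \tag{2.17}$$

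**Lemma 2.5.** *For $\beta>1$ we have $\mathfrak b_\gamma<0$ and $\mathfrak g_\beta<0$. If $\psi>\beta-\frac12$, then $\mathfrak f_\beta>0$ and $\mathfrak f_\gamma>0$. If $0<\theta\le\theta_m(\beta)$ and $\gamma^2\le\min(\beta^2-1,\frac{16}9)$, then $\mathfrak g_\gamma\le0$.*

*Proof.* The sign of $\mathfrak b_\gamma$ is clear, and
$$(1+\beta)^2\mathfrak g_\beta=-(S^2-S\cos\theta+2\cos^2\theta)<0.$$
The assertion on $\mathfrak f$ follows because $\psi$ decreases in $\beta$ and $\gamma$, while $2\beta-1-2\psi<0$.

The derivative $\mathfrak g_\gamma$ has the sign of $-(2S+\beta\cos\theta)$. This is negative for $\theta\le\pi/2$. For $\pi/2<\theta\le\theta_m$ we have $-\tan\theta\ge\Phi_m$, so it suffices to check that $2\Phi_m\ge\beta\gamma^2$. We use (2.15).

If $x\ge5/4$, then $\gamma^2\le1/(x^2-1)$ reduces the claim to $3x^3-x^2-5x+2\ge0$. This cubic equals $3/64$ at $5/4$ and increases afterwards.

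If $1<x\le5/4$, then $\gamma^2\le16/9$ reduces the claim to $2x-1-8(x-1)^2(x+1)\ge0$. This function is concave on $[1,5/4]$ and positive at both ends. ∎

## 3. Monotonicity Estimates

### 3.1. General Setup

We regard the quantities of Section 2, computed for $E_j$, as functions of $(j,r)\in(0,\infty)^2$. Inside $E_j$ we have $4\pi(\rho+p)=e^{n\eta}$, where $\eta=\nu(R)-\nu$. We also have
$$\varepsilon:=h-nv=r^2 .$$
For existence and regularity at the center, see [16]. Since $\nu_r\ge r/3$, the radius satisfies $R(j)^2\le6j$. In particular $\beta\to1$ as $j\to0$, uniformly in $r$.

All quantities are smooth up to the curve $r=R(j)$ from either side, and are smooth in $(j,r^2)$ at the center. The functions $\beta,T,\Psi,\theta$ are $C^1$ across $r=R(j)$, because their equations have continuous, piecewise smooth right sides.

Let $\delta$ denote $\partial_j$ at fixed $r$. Inside the star $y=\delta\eta$ solves (2.10), so $B=\delta\beta$ and $\alpha=-\delta a$. We use these formulas to define $B$ and $\alpha$ outside as well, where
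$$\alpha=\frac{\delta M}{ra},\qquad B=\frac{\gamma\alpha}a. \tag{3.1}$$
Let $r_0(j)\in(0,\infty]$ be the first zero of $B(j,\cdot)$. By (3.1), either $r_0(j)\le R(j)$ or $r_0(j)=\infty$. Define
$$\mathcal U=\{(j,r):0<r<r_0(j)\},\qquad \mathcal U^\circ=\mathcal U\cap\{r<R(j)\}.$$
The rest of this section proves the following statement.

**Proposition 3.1.**

1. *There is $j_*\in(0,\infty)$ such that $r_0=\infty$ for $j<j_*$, $r_0(j_*)=R(j_*)$, and $r_0(j)<R(j)$ for $j>j_*$. On $[j_*,\infty)$ the function $r_0$ is continuous and decreases strictly to zero.*
2. *Each non-empty level set of $\beta$ in $\mathcal U$ is a single arc, parametrized by an interval $0<r<r_1$. Along it $T$ is strictly increasing, and $\gamma$ is non-decreasing, strictly so in $\mathcal U^\circ$. The pair $(T,\beta)$ is a global $C^1$ coordinate system on $\mathcal U$, and $(\beta,\gamma)$ is a global smooth coordinate system on $\mathcal U^\circ$.*
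3. *In the coordinates $(T,\beta)$,*
$$\partial_\beta j>0,\qquad \partial_\beta\Psi>0,\qquad \partial_T\Psi>0.$$
*Moreover, $\partial_\beta\theta\le0$ wherever $\theta<\theta_m$.*

We begin with the two identities on which the proof rests. Inside the star $\delta h=nhy=n(aB-\gamma\alpha)$, and $(\delta u)^{\boldsymbol\cdot}=\delta\dot u+\alpha\dot u/a$ for any $u$. Hence (2.2) gives
$$\dot\alpha=\sigma aB-\Big(a+n\gamma-\frac ha\Big)\alpha. \tag{3.2}$$
At the center $B\asymp r^2$ and $\alpha\sim\sigma B/3$. Define
$$\Delta=B\dot\gamma-(B+\alpha)\dot\beta=-B\dot a-\alpha\dot\beta,\qquad Y=(2a+n\beta)\Delta-2a\varepsilon(B+\alpha). \tag{3.3}$$
Since $\delta\gamma=B+\alpha$, the function $\Delta$ is a positive multiple of the Jacobian of $(j,r)\mapsto(\beta,\gamma)$. It vanishes outside the star.

**Lemma 3.2.** *Inside the star,*
$$\dot\Delta=\big(a-(n+1)\gamma\big)\Delta+2a\varepsilon B, \tag{3.4}$$
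$$\dot Y=\big(a-(n+2)\gamma\big)Y+a\gamma\big((n+4)\Delta+2\varepsilon\alpha\big). \tag{3.5}$$
*Consequently $\alpha$, $\Delta$ and $Y$ are positive for $0<r\le\min(r_0,R)$, with values at $R$ taken from inside. At the center $\Delta\sim\frac23\varepsilon B$.*

*Proof.* By (2.2),
$$\ddot a=(\gamma-a)\dot a+a\dot\beta-\dot h,\qquad \ddot\beta=2(a-\gamma)\dot\beta+4\gamma\dot a.$$
Differentiating $\Delta=-B\dot a-\alpha\dot\beta$ and using (2.12) and (3.2), we get
$$\dot\Delta=\big(a-(n+1)\gamma\big)\Delta+B\big(\dot h-n(a\dot\beta+\gamma\dot a)\big).$$
By (2.1), $a\dot\beta+\gamma\dot a=\dot v$. So the last factor is $\dot\varepsilon=2a\varepsilon$, which proves (3.4).

Next, (2.12) and (3.2) give
$$\frac{\big(2a\varepsilon(B+\alpha)\big)^{\boldsymbol\cdot}}{2a\varepsilon}=\big((n+3)a-2\gamma\big)B+\big(a-(n+3)\gamma\big)\alpha-\frac\Delta a .$$
Also $(2a+n\beta)^{\boldsymbol\cdot}+2\varepsilon=\gamma(2a-n\gamma)$. Combining these with (3.4),
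$$\dot Y=\big(a-(n+1)\gamma\big)Y+\gamma(2a-n\gamma)\Delta+2a\varepsilon\gamma(B+2\alpha).$$
Eliminating $B+\alpha$ by means of (3.3) gives (3.5).

The signs follow by applying Lemma 2.1 to (3.2), (3.4) and (3.5) in turn, since $\Delta$ and $Y$ are $O(r^4)$. The leading term of $\Delta$ is read off from (3.4). ∎

Together with (3.1), the lemma shows that $\delta\beta>0$, $\delta\gamma>0$ and $\delta a<0$ throughout $\mathcal U$. In particular $\delta T>0$ on $\mathcal U$.

### 3.2. The Stable Region

*Proof of Proposition 3.1(1).* Let $\mathcal J=\{j:r_0(j)\le R(j)\}$. This set is closed in $(0,\infty)$, because $B>0$ near the center, locally uniformly in $j$.

Let $j\in\mathcal J$. By (2.12) the zero $r_0(j)$ is simple. If necessary, continue the interior solutions slightly past the surface. The first zero then depends smoothly on the parameter near $j$. Lemma A.1 shows that at $j$ it has negative derivative, and that the value of $\eta$ at the zero has positive derivative.

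It follows that $\mathcal J$ contains $[j,\infty)$, and that on this interval $r_0$ is strictly decreasing and $\eta(r_0)$ is strictly increasing. Since $R(j)\to0$ as $j\to0$, the set $\mathcal J$ cannot be all of $(0,\infty)$. If it is non-empty, it is therefore an interval $[j_*,\infty)$. Necessarily $r_0(j_*)=R(j_*)$, since an interior zero would persist for smaller $j$.

It remains to rule out that $r_0(j)>r_1$ for all $j$ and some $r_1>0$. We may take $r_1<e^{-n}$. Given $r\le r_1$, let $j(r)=\frac2n\log\frac1r>2$.

In $E_{j(r)}$ we have $4\pi(\rho+p)\le r^{-2}$. At radii $\tilde r\le r$ this gives $a^2\ge\frac13$ and $\nu_r\le4\tilde r/r^2$, so $\eta\ge j(r)-2$. Since $\rho\ge p$,
$$\gamma(j(r),r)\ge m/r\ge e^{-2n}/6 .$$
Now $\delta\gamma>0$ on $\mathcal U$. So for large $j$ we have $e^{-2n}/6\le\gamma<4/3$ on the whole interval $e^{-nj/2}\le r\le r_1$.

By (2.14) and Lemma 2.2, $r\theta_r$ is bounded below on this interval by a positive constant independent of $j$. Thus $\theta(j,r_1)>\pi$ for large $j$. This is impossible, because $\theta<\theta_c<\pi$ on $\mathcal U$. ∎

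We record a consequence. As $r\to\infty$, $\beta\to1$ locally uniformly in $j$. Hence, for each $c>0$,
$$\{(j,r)\in\mathcal U:\ r\ge c,\ \beta\ge1+c\}\quad\text{has compact closure in }(0,\infty)^2. \tag{3.6}$$

### 3.3. Estimates at Fixed T

A hat denotes $\partial_j$ at fixed $T$. Thus
$$\hat u=\delta u-\lambda\dot u,\qquad \lambda=\delta T/\dot T>0\quad\text{on }\mathcal U.$$
Since the hat commutes with $d/dT$,
$$(\hat u)^{\boldsymbol\cdot}=\widehat{(\dot u)}-\Big(\frac{\hat\beta}{1+\beta}+\frac{2\hat\gamma}\gamma\Big)\dot u. \tag{3.7}$$
From (3.3),
$$\Delta=\hat\beta\dot\gamma-\hat\gamma\dot\beta,\qquad \lambda\Delta=(B+\alpha)\hat\beta-B\hat\gamma. \tag{3.8}$$

**Lemma 3.3.** *On $\mathcal U$ we have $\hat\beta>0$ and $\hat\gamma>0$.*

*Proof.* At the center $T=\frac12\gamma^2(1+O(r^2))$, so $\hat\gamma=O(r^4)$. Then (3.8) shows that $\hat\beta$ is positive and comparable to $r^2$ there. By (3.7),
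$$(\hat\beta)^{\boldsymbol\cdot}=\Big(2\beta-\frac{\dot\beta}{1+\beta}\Big)\hat\beta-\frac{2(\beta^2-1)}\gamma\,\hat\gamma .$$
At a first zero of $\hat\beta$ we would have $\dot\beta=B/\lambda>0$. The point would then lie in $\mathcal U^\circ$, since $\dot\beta=-\gamma^2$ for $r\ge R$. By (3.8) we would have $\hat\gamma<0$ there, and so $(\hat\beta)^{\boldsymbol\cdot}>0$. This is a contradiction.

Outside the star, $\hat\gamma=\beta\hat\beta/\gamma>0$. Inside, we use
$$\dot\gamma=(n+2)v-\beta\gamma+\varepsilon, \tag{3.9}$$
together with $\hat v=\beta\hat\beta-\gamma\hat\gamma$ and $\hat\varepsilon=-2a\varepsilon\lambda$. Eliminating $\lambda$ by (3.8), we obtain from (3.7)
$$(\hat\gamma)^{\boldsymbol\cdot}=\Big(\frac{2a\varepsilon B}\Delta-(n+2)\gamma-\beta-\frac{2\dot\gamma}\gamma\Big)\hat\gamma+\Big(\frac Y\Delta+\gamma-\frac{\dot\gamma}{1+\beta}\Big)\hat\beta .$$
The first coefficient tends to $-2$ at the center. The second is positive, by Lemma 3.2 and $\dot\gamma<2a\gamma<(1+\beta)\gamma$. Lemma 2.1 gives $\hat\gamma>0$. ∎

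*Proof of Proposition 3.1(2).* By part (1), the slice of $\mathcal U$ at fixed $r$ is an interval $0<j<J_0(r)$. Here $J_0$ is the inverse of $r_0$ for $r\le R(j_*)$, and $J_0=j_*$ for larger $r$. Since $B>0$, the map $(j,r)\mapsto(r,\beta)$ is a $C^1$ diffeomorphism of $\mathcal U$ onto
$$\{1<\beta<\beta_0(r)\},\qquad \beta_0(r):=\beta(J_0(r),r). \tag{3.10}$$

The function $\beta_0$ is strictly decreasing. Indeed, $B=0$ at $(J_0(r),r)$, so $\beta_0'$ has the sign of $\dot\beta$. Inside the star $\dot\beta=-\Delta/\alpha<0$ at such a point, and outside $\dot\beta=-\gamma^2$. The level sets of $\beta$ are therefore arcs as claimed.

Along these arcs, with the dot taken at fixed $\beta$, the derivatives of $T$ and $\gamma$ are $\dot T\hat\beta/B$ and $\Delta/B$. The remaining assertions follow from Lemmas 3.2 and 3.3. ∎

*Proof of Proposition 3.1(3).* In the coordinates $(T,\beta)$ we have $\partial_\beta u=\hat u/\hat\beta$. In particular $\partial_\beta j>0$. Differentiating (2.16),
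$$\frac{d\hat\Psi}{dT}=\mathfrak f_\Psi\hat\Psi+\mathfrak f_\beta\hat\beta+\mathfrak f_\gamma\hat\gamma,\qquad \frac{d\hat\theta}{dT}=\mathfrak g_\theta\hat\theta+\mathfrak g_\beta\hat\beta+\mathfrak g_\gamma\hat\gamma .$$
Both $\hat\Psi$ and $\hat\theta$ are $O(r^4)$. Lemmas 2.1, 2.5 and 3.3, with (2.7) and (2.17), give $\hat\Psi>0$.

If $\theta<\theta_m$ at $(j,r)$, then the same holds at all smaller radii, by Proposition 2.4(2). The same lemmas, together with Lemma 2.2, then give $\hat\theta\le0$.

Finally, $\Psi$ solves $\partial_T\Psi+\mathfrak b\,\partial_\beta\Psi=\mathfrak f$ as a function of $(T,\beta)$. This shows that $K=\partial_T\Psi$ is bounded at the center. Differentiating the equation, we find along each star
$$\frac{dK}{dT}=\mathfrak f_\Psi K+\big(\mathfrak f_\gamma-\mathfrak b_\gamma\,\partial_\beta\Psi\big)\,\partial_T\gamma .$$
The last term is non-negative, and positive in $\mathcal U^\circ$. Hence $K>0$ by Lemma 2.1. ∎

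## 4. Tidal Deformability

### 4.1. The Comparison Points

Fix a stable star satisfying (1.2), and again write $\varepsilon=h-nv$. Then $\varepsilon/r^2=4\pi(\rho-\sigma p)$ is non-increasing. It is also positive on $[0,R)$. Otherwise $p$ would be a positive multiple of $e^{-n\nu}$ from some radius on, and could not vanish at $R$. After rescaling we may assume that $\varepsilon/r^2\to1$ at the center.

**Proposition 4.1.** *For every $r\in(0,R)$ there are unique points $q_-\in\mathcal U^\circ$ and $q_+\in\mathcal U$ with*
$$(\beta,\gamma)(q_-)=(\beta(r),\gamma(r)),\qquad (T,\beta)(q_+)=(T(r),\beta(r)).$$
*Denote values at these points by subscripts $\pm$. Then*
$$\varepsilon\le\varepsilon_-,\qquad r_-\le r_+,\qquad \gamma\le\gamma_+,\qquad \theta_+\le\theta,\qquad \Psi_-\le\Psi\le\Psi_+ . \tag{4.1}$$

*Proof.* Uniqueness follows from Proposition 3.1(2). For existence and (4.1) we use a continuity argument.

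*Step 1.* Let $E_{j_0}$ have the same central pressure, and hence the same central density, as the given star. Consider the maps
$$(j,r^2)\mapsto\Big(\frac{\beta-1}\gamma,\gamma\Big),\qquad (j,r^2)\mapsto\Big(\frac{\beta-1}{\sqrt{2T}},\sqrt{2T}\Big).$$
They extend smoothly to $r=0$. There the first components equal $3p(0)/(\rho(0)+3p(0))$, which has positive derivative in $j$. So both maps are local diffeomorphisms at $(j_0,0)$.

The functions $\beta-1$, $\gamma$ and $T$ of the given star agree to leading order with those of $E_{j_0}$. Thus $q_\pm$ exist for small $r$, with $j_\pm\to j_0$ and $r_\pm/r\to1$.

Let $(0,\bar r)\subset(0,R)$ be the maximal interval on which $q_\pm$ exist and $\theta_+<\theta_m(\beta)$. These are open conditions, and $q_\pm$ are locally Lipschitz in $r$.

*Step 2.* Equation (3.9) holds for the given star as well as for affine stars. Moreover $a$, $v$ and $\dot\beta$ are functions of $(\beta,\gamma)$. Hence, for a smooth function $u$ on $\mathcal U^\circ$,
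$$(u_-)^{\boldsymbol\cdot}=(\dot u)_--u_\gamma\,(\varepsilon_--\varepsilon),\qquad u_\gamma:=\frac{B\dot u-\dot\beta\,\delta u}{\Delta}\bigg|_{q_-}. \tag{4.2}$$
Here $u_\gamma$ is the derivative in $\gamma$ at fixed $\beta$. By Proposition 3.1, $T_\gamma$ and $\Psi_\gamma$ are positive.

Take $u=\varepsilon$. Since $\varepsilon/r^2$ is non-increasing,
$$\Big(\frac{\varepsilon_--\varepsilon}{r^2}\Big)^{\boldsymbol\cdot}\ge-\varepsilon_\gamma\,\frac{\varepsilon_--\varepsilon}{r^2},$$
and $\varepsilon_\gamma\to3$ at the center. Lemma 2.1 gives $\varepsilon\le\varepsilon_-$.

Next take $u=T$ and $u=\Psi$:
$$(T-T_-)^{\boldsymbol\cdot}=T_\gamma(\varepsilon_--\varepsilon),\qquad (\Psi-\Psi_-)^{\boldsymbol\cdot}=L(\Psi-\Psi_-)+\Psi_\gamma(\varepsilon_--\varepsilon). \tag{4.3}$$
Here $L$ is a difference quotient of $\dot T\mathfrak f$ in $\Psi$, and it tends to $3-2\ell$ at the center. Thus $T_-\le T$ and $\Psi_-\le\Psi$.

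The points $q_\pm$ lie on the same level arc of $\beta$, and $T_-\le T=T_+$. Therefore $r_-\le r_+$ and $\gamma\le\gamma_+$.

*Step 3.* Let
$$\mathfrak d=\mathfrak b(\beta,\gamma)-\mathfrak b(\beta,\gamma_+)\ge0.$$
By the chain rule in the coordinates $(T,\beta)$,
$$\frac{d\Psi_+}{dT}=\mathfrak f(\beta,\gamma_+,\Psi_+)+\mathfrak d\,(\partial_\beta\Psi)_+,\qquad \frac{d\theta_+}{dT}=\mathfrak g(\beta,\gamma_+,\theta_+)+\mathfrak d\,(\partial_\beta\theta)_+ .$$
The hypotheses of Lemma 2.5 hold at $q_+$, and they persist when $\gamma_+$ is lowered to $\gamma$ with the other arguments fixed. With Proposition 3.1(3) this yields
$$\frac{d\Psi_+}{dT}\ge\mathfrak f(\beta,\gamma,\Psi_+)+\mathfrak d\,(\partial_\beta\Psi)_+,\qquad \frac{d\theta_+}{dT}\le\mathfrak g(\beta,\gamma,\theta_+). \tag{4.4}$$

The differences $\Psi_+-\Psi$ and $\theta-\theta_+$ are $O(r^4)$. By Step 1, the corresponding difference quotients have the limits (2.17). Lemma 2.1 gives $\Psi\le\Psi_+$ and $\theta_+\le\theta$. This proves (4.1) on $(0,\bar r)$.

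*Step 4.* Suppose $\bar r<R$. Near $\bar r$ the radii $r_+\ge r_-\ge\sqrt\varepsilon$ are bounded away from zero. By (3.6), along some sequence $r\uparrow\bar r$ the point $q_+$ has a limit $\bar q\in(0,\infty)^2$.

We now use the stability of the given star. By Proposition 2.4(3),
$$\theta(\bar q)\le\theta(\bar r)<\theta_m(\beta(\bar r)).$$
Apply Proposition 2.4(1) and (2) to the affine star through $\bar q$. They give $\theta<\theta_m\le\theta_c$ up to and including $\bar q$. Hence $\bar q\in\mathcal U$.

Since $r_-\le r_+$ and $\beta_0$ in (3.10) is decreasing, a subsequence of $q_-$ also converges in $\mathcal U$. Its limit has $v=v(\bar r)>0$, so it lies in $\mathcal U^\circ$. The conditions defining $\bar r$ therefore hold at $\bar r$ and slightly beyond. This contradiction shows that $\bar r=R$. ∎

### 4.2. Proof of Theorem 1.1

*The affine stars.* Propositions 2.4 and 3.1(1) show that $E_j$ is stable exactly when $j\le j_*$. For $j<j_*$, equation (3.1) gives $\delta M>0$.

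The surface is the level set $\eta=0$, and $\dot\beta=-\gamma^2$ there. So, with values taken from inside,
$$\frac{d}{dj}\beta(j,R(j))=B-\gamma y=\frac\Delta h>0.$$
Hence the compactness increases.

Outside the star $\dot\beta<0<B$. Thus $j$ increases with $T$ along a level arc of $\beta$. So does $\Psi$, by Proposition 3.1(3). By Proposition 2.3, $\Lambda_\ell(E_j)$ is strictly decreasing for $j<j_*$. These monotonicity statements extend to $j_*$ by continuity.

*The inequalities.* We let $r\uparrow R$ in Proposition 4.1. Near $R$ we have $\dot\beta<0$, and (4.2) with $u=j$ gives
$$(j_-)^{\boldsymbol\cdot}=\dot\beta\,(\varepsilon_--\varepsilon)/\Delta_-\le0 .$$
So $j_-$ is bounded above. Since $\beta$ stays away from $1$, it follows that $r_-$, and with it $r_+$, stays away from zero. By (3.6), the points $q_\pm$ remain in a compact set. Along a sequence they have limits $(\bar j_\pm,\bar r_\pm)$.

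We have $\gamma_-^2=\gamma^2\le\gamma_+^2\le\beta^2-1$, and $\gamma^2=\beta^2-1$ at $R$. So $v=0$ at both limit points. By Proposition 3.1(1), a point in the closure of $\mathcal U$ with $j>j_*$ has $v>0$. Therefore
$$\bar j_\pm\le j_*,\qquad \bar r_+\ge R(\bar j_+),\qquad \bar r_-=R(\bar j_-).$$
In particular $E_{\bar j_-}$ has the same surface value of $\beta$ as the given star. Hence it has the same compactness, and $C\le C_*$.

The limit of $\Psi_-\le\Psi\le\Psi_+$ compares three vacuum solutions at the same value of $\beta$. Proposition 2.3 gives
$$\Lambda_\ell^*\le\Lambda_\ell(E_{\bar j_+})\le\Lambda_\ell\le\Lambda_\ell(E_{\bar j_-})=\Lambda_\ell^{\rm aff}(C).$$

*The cases of equality.* The difference quotients of $\dot T\mathfrak f$ are bounded near $R$. So once $\Psi-\Psi_-$ or $\Psi_+-\Psi$ is positive, it stays bounded away from zero up to $R$.

If $\Lambda_\ell=\Lambda_\ell^{\rm aff}(C)$, then (4.3) forces $\varepsilon_-=\varepsilon$.

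If $\Lambda_\ell=\Lambda^*_\ell$, then (4.4) forces $\mathfrak d=0$. Then $q_+=q_-$ and $T_-=T$, so (4.3) again gives $\varepsilon_-=\varepsilon$.

In either case (4.2) with $u=\varepsilon$ shows that $\varepsilon/r^2$ is constant, so the star is affine. In the second case the strict monotonicity of $\Lambda_\ell(E_j)$ identifies it as $E_{j_*}$. ∎

We can now justify Remark 1.4.

**Proposition 4.2.** *Let $j<j_*$ and $R_1>R(j)$. There are stable stars satisfying (1.2) whose masses and deformabilities tend to those of $E_j$, and whose radii tend to $R_1$.*

*Proof.* Let $\eta_1=\nu(R_1)-\nu(R(j))$, computed for $E_j$. For small $\rho_1>0$, put $p_1=\rho_1(e^{n\eta_1}-1)/n$. Follow $E_j$ from the center until $p=p_1$. Then continue with the equation of state $\rho=\rho_1+\sigma p$. The resulting star satisfies (1.2), and $\nu$ increases by exactly $\eta_1$ across its outer layer.

As $\rho_1\to0$, the density and pressure of this layer tend to zero. So $\beta$, $\gamma$ and the solutions of (2.4) converge locally uniformly to those of $E_j$, and the radius tends to $R_1$.

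For $E_j$ we have $\theta<\theta_c=\theta_m$ at $R_1$. For small $\rho_1$ the same holds at the surface of the new star. It is therefore stable, by parts (1), (2) and (4) of Proposition 2.4. ∎

### 4.3. Proof of Theorem 1.2

*The upper bound.* Let $\chi=\gamma-a$. By (2.2) and the identity $\dot a=D-1+a^2$,
$$\dot\chi=1-\chi^2-2D.$$
Since $\chi\to-1$ at the center, we have $-1<\chi<1$ for $r>0$. At the surface $\chi=(3C-1)/\sqrt{1-2C}$, so this contains Buchdahl's inequality.

Inside a homogeneous star $D=0$. There $\psi=\psi_h(\chi)$, where $\psi_h$ is the regular solution of (2.6) along the orbit of $\dot\chi=1-\chi^2$ from $-1$ to $1$. Along this orbit,
$$\ddot\psi=(3\chi-2\psi)\dot\psi+3(1-\chi^2)\psi.$$
So $\psi_h'>0$ by Lemma 2.1. As $\chi\to1$, the function $\psi_h$ tends to the positive root $\ell+2$ of $\psi^2-3\psi-\mu$.

For a general star, (2.6) gives
$$\big(\psi-\psi_h(\chi)\big)^{\boldsymbol\cdot}=(3\chi-\psi-\psi_h)(\psi-\psi_h)+2D\Big(\frac\psi\gamma+\psi_h'\Big).$$
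Hence $\psi\ge\psi_h(\chi)$ by Lemma 2.1. Evaluating at $R$ and using Proposition 2.3, we get $\Lambda_\ell\le\Lambda^{\rm hom}_\ell(C)$.

*The constant.* The value $C=4/9$ corresponds to $x=5/4$ and $\beta=5/3$. By (2.8), the condition $\psi=\ell+2$ at this point reads $9H_x=(12\ell-16)H$. This is the definition of $\Lambda_\ell^B$. Therefore $\Lambda_\ell^{\rm hom}(C)\to\Lambda^B_\ell$.

In vacuum $\dot\psi=3\beta\psi-\psi^2+\mu$, which is positive at $\psi=\ell+2$. The solution $H=P_\ell$ has $\psi\to\infty$ as $x\downarrow1$, so it has $\psi>\ell+2$ everywhere. By the monotonicity in Proposition 2.3, $\Lambda^B_\ell>0$.

For $\ell=2$ the stated value follows from
$$P_2=x^2-1,\qquad Q_2=\frac{15}{16}(x^2-1)\log\frac{x+1}{x-1}-\frac{5(3x^3-5x)}{8(x^2-1)} .$$

*The lower bound.* The inequality $\chi<1$ says that $\gamma<(\beta+1)/2$. In particular $\beta<3$, and $\beta(R)<5/3$. We define a barrier $\Phi_B(\beta)$ and a function $t(\beta)$ as follows.

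- For $1<\beta\le5/3$, let $\Phi_B$ be the vacuum solution with deformability $\Lambda^B_\ell$, and let $t=\beta^2-1$.
- For $5/3\le\beta<3$, let $t=(\beta+1)^2/4$ and $\Phi_B=(\ell+2)t$.

Every star has $\gamma^2\le t(\beta)$. The function $\Phi_B$ is $C^1$, since both pieces have value $\frac{16}{9}(\ell+2)$ and slope $\frac43(\ell+2)$ at $\beta=5/3$. It is also increasing. On the vacuum piece this follows from $\psi_0\ge\ell+2$, which gives $\psi_0^2-\beta\psi_0-\mu>0$.

Consider the expression
$$\beta\Phi_B-\frac{\Phi_B^2}{\gamma^2}+\mu\gamma^2-\Phi_B'\,(\beta^2-1-2\gamma^2).$$
It is increasing in $\gamma^2$. It vanishes at $\gamma^2=t(\beta)$, by (2.9) on the first piece and by direct substitution on the second. So it is non-positive along every star, and (2.5) gives
$$(\Phi_B-\Phi)^{\boldsymbol\cdot}\ge\Big(\beta-\frac{\Phi+\Phi_B}{\gamma^2}\Big)(\Phi_B-\Phi).$$
Near the center $\Phi=O(r^4)$, while $\Phi_B\ge(\ell+2)(\beta^2-1)\asymp r^2$. Hence $\Phi<\Phi_B$ for all $r>0$. At $r=R$ this says that $\Lambda_\ell>\Lambda^B_\ell$. ∎

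## Appendix A. The First Zero of B

Here we prove the fact about affine stars that was used in Section 3.2. The proof uses only the equations of Section 3.1 and the positivity of $\alpha$.

**Lemma A.1.** *Suppose $r_0(j)\le R(j)$. If equality holds, continue the interior solutions slightly past the surface. Then at $j$,*
$$\frac{dr_0}{dj}<0,\qquad \frac{d}{dj}\,\eta(j,r_0(j))>0 .$$

*Proof.* We work on $0<r\le r_0(j)$. In this appendix a prime denotes $r\partial_r$. Set
$$X=\frac B\alpha\ge0,\qquad \zeta=\frac{a\alpha}h>0,\qquad g=\frac\gamma a,\qquad \kappa=\frac1{a^2},\qquad w=\frac h{a^2},$$
$$G=\kappa-1-g+2g^2,\qquad Z=3-g-\sigma X,\qquad A_1=3+(\sigma-1)g-w .$$
In this notation $A=\kappa-1+2g+g^2$ and $y=\zeta(X-g)$. Equations (2.2), (2.12) and (3.2) give
$$\kappa'=2\kappa(w-g),\qquad g'=(1+g)w-G,\qquad w'=w\big(2+2w-(n+2)g\big), \tag{A.1}$$
$$X'=-A+A_1X-\sigma X^2,\qquad \zeta'=-Z\zeta . \tag{A.2}$$
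From $\delta a=-\alpha$, $\delta\gamma=B+\alpha$ and $\delta h=nhy$ we also have
$$\delta\kappa=2\kappa w\zeta,\qquad \delta g=w\zeta(X+1+g),\qquad \delta w=w\zeta\big(n(X-g)+2w\big). \tag{A.3}$$
At the center, $X$ and $\zeta$ are smooth and $\sigma X\to3$.

*Step 1: $Z>0$.* Let $\tilde\varepsilon=\kappa\varepsilon=w-n\kappa v$. By (2.1), $G=g+2g^2-2\kappa v$. So (A.1) and (A.2) give
$$Z'=(\sigma g-w-\sigma X)Z+F,\qquad F=nG+2w(1-g)=ng(1+2g)+2\tilde\varepsilon-2gw .$$
The inequality $D\ge0$ reads $w+2\kappa v\le3g$. It implies $\tilde\varepsilon\le3g$ and $(n+2)w\le3ng+2\tilde\varepsilon$. Since $n\ge2$,
$$F\ge ng+\tfrac12ng^2+(2-g)\tilde\varepsilon .$$
The right side is positive for $g\le2$. For $2<g\le3$ it is at least $g^2-g>0$.

By Lemma 2.1, $Z>0$ near the center. At a first zero of $Z$ we would have $g\le3$, and hence $Z'>0$. So $Z>0$ throughout. In particular
$$0\le(\sigma-1)X\le3. \tag{A.4}$$

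*Step 2: $\delta X<0$.* By (A.2),
$$(\delta X)'=(A_1-2\sigma X)\delta X+X\delta A_1-\delta A .$$
Using (A.3) and then (A.4),
$$\begin{aligned}
\frac{X\delta A_1-\delta A}{w\zeta}&=-2\kappa-2(1+g)^2+(\sigma-1)(1+2g)X-2X(1+w+X)\\
&\le-1+2g-2g^2<0.
\end{aligned}$$
The coefficient $A_1-2\sigma X$ tends to $-3$ at the center. Lemma 2.1 gives $\delta X<0$.

*Step 3: $\delta X-\zeta X'<0$.* Let $\delta_L=\delta-\zeta r\partial_r$. This is the variation following the fluid. By (A.1) and (A.3),
$$\delta_L\kappa=2g\kappa\zeta,\qquad \delta_Lg=\zeta(wX+G),\qquad \delta_Lw=w\zeta(nX-2+2g).$$
Using $\zeta'=-Z\zeta$ and $\zeta X'=\delta X-\delta_LX$, we get
$$(\delta_LX)'=(A_1-2\sigma X-Z)\,\delta_LX+Z\,\delta X+X\delta_LA_1-\delta_LA,$$
where
$$\frac{X\delta_LA_1-\delta_LA}{\zeta}=-2(1+2g)(\kappa-1+g^2)+(\sigma-1)GX-2wX(2g+X).$$
If $G\le0$, this expression is negative. If $G>0$, we use (A.4) and $0<\kappa-1\le2g$ to bound it by
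$$(1-4g)(\kappa-1)-3g+4g^2-4g^3<-g(1-2g)^2\le0 .$$
Also $Z\,\delta X<0$ by Steps 1 and 2. Lemma 2.1 gives $\delta_LX<0$.

*Step 4.* At $r_0$ we have $X=0$, $X'=-A$ and $y=-g\zeta$. Therefore
$$\frac{d\log r_0}{dj}=\frac{\delta X}A<0,\qquad \frac{d}{dj}\,\eta(j,r_0(j))=y-g\,\frac{\delta X}A=-\frac gA\,\delta_LX>0 .\qquad∎$$
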